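\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{No dc metal with infinitely many valleys.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Dirty-Fermi-liquids at large $N$}

Free electrons in two dimensions, with time-reversal symmetry and no spin-orbit coupling, are localized by weak disorder\;\cite{aalr}. Interactions can oppose localization\;\cite{fin83}, the more so the larger the number $N$ of valleys. Punnoose and Finkel'stein took $N\to\infty$ and derived two-loop renormalization group (RG) equations for the resistance per valley, $t$, and the interaction amplitude, $\Theta$\;\cite{pf05,pf10}. These equations have a fixed point at $t\sim1$. On one side of it $t$ vanishes as the temperature $T\to0$, and on the other side $t$ grows. The fixed point is interpreted as a quantum critical point between a metal and an insulator; see Refs.\;\cite{burm19,kps} for its present status.

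Here we determine the dc conductivity of the $N=\infty$ theory without expanding in $t$ or $\Theta$. \emph{It is zero at every $T>0$, for repulsion of any strength and for arbitrarily weak disorder.} The precise hypotheses are given below. The main ones are a screened interaction and a Cauchy component in the disorder, which may be as small as one likes. For this class of systems the $N=\infty$ theory has no metallic phase in dc transport, on either side of the two-loop fixed point.

The physical reason is that weak localization is cut off by dephasing\;\cite{aak}, whose rate is of order $tT/N$ for many valleys\;\cite{burm16}. This suggests the result but does not establish it. The perturbation series fails once the correction is comparable to the conductance, and the electrons move in a self-consistent potential whose leading effect is to raise the conductance.

The closest rigorous results are the following. Matos and Schenker\;\cite{ms} proved localization in Hartree theory at $T>0$ for weak interaction, either at strong disorder or in one dimension. Ducatez\;\cite{duc} treated ground states under a gap assumption. For non-interacting electrons with independent uniform potentials, a recent preprint\;\cite{oai} proves pure-point spectrum in two dimensions at every disorder. None of these covers a weakly disordered interacting system in two dimensions.

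\subsection{Microscopic system}

We put $e=\hbar=1$ and work on the square $\Lambda=\{1,\dots,L\}^2$ with open boundaries. The Hamiltonian of the $2N$ spin-valley flavors is
\begin{equation}\label{model}
\hat H=\sum_{\alpha=1}^{2N}\sum_{x,y}c^\dagger_{x\alpha}(K+v)_{xy}c_{y\alpha}
+\frac1{4N}\sum_{x,y}V_{xy}\hat n_x\hat n_y ,
\end{equation}
where $\hat n_x$ is the total density. We assume the following.
\begin{itemize}
\item The hopping $K$ is real, symmetric and nearest-neighbor, with $|K_{xy}|\le1$.
\item The interaction $V$ is real and positive semidefinite, with $|V_{xy}|\le V_0e^{-|x-y|/R}$. The strength $V_0$ and the screening length $R$ are arbitrary.
\item The potential is $v_x=b_x+\xi_x$. The $\xi_x$ are independent, with the Cauchy density $p_g(\xi)=g/[\pi(\xi^2+g^2)]$ of any width $g>0$. The background $b$ is arbitrary and includes the chemical potential.
\end{itemize}

At $N=\infty$ each interaction line must be paid for by a closed fermion loop. This is the counting rule of Ref.\;\cite{pf05}. Before disorder averaging it selects Hartree theory,
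\begin{equation}\label{hartree}
h=K+w,\qquad w=v+Vn(w),\qquad n_x(w)=n_F(h)_{xx},
\end{equation}
with $n_F$ the Fermi function. Let $\varepsilon_a$ be the eigenvalues of $h$, and put $\omega_{ab}=\varepsilon_a-\varepsilon_b$ and $F_{ab}=[n_F(\varepsilon_b)-n_F(\varepsilon_a)]/\omega_{ab}$. The static polarization $\chi=-\partial n/\partial w$ and the dynamic one $\chi_\eta$ are given by
\[
\langle f,\chi f\rangle=\sum_{a,b}F_{ab}|f_{ab}|^2,\qquad
\langle f,\chi_\eta f\rangle=\sum_{a,b}F_{ab}|f_{ab}|^2\frac{\omega_{ab}^2}{\omega_{ab}^2+\eta^2}.
\]
Thus $0\le\chi\le1/4T$. The map $w\mapsto v$ is proper, and its Jacobian $1+V\chi$ has eigenvalues $\ge1$. It is therefore a diffeomorphism, and (\ref{hartree}) has a unique solution.

The accuracy of (\ref{hartree}) is easy to check. Completing the square in (\ref{model}) bounds the grand potential from below by $2N\Omega_H$, where $\Omega_H$ is the Hartree value per flavor. Using the Hartree state as a trial state bounds it from above by $2N\Omega_H+\frac12\tr V$.

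The response at $N=\infty$ is that of the Gaussian fluctuations about (\ref{hartree}), as usual in mean-field limits\;\cite{hl}. For a field $\propto e^{\eta\cdot\mathrm{time}}$ along the coordinate $x^1$, the charge conductivity and the spin-valley conductivity per flavor are
\begin{equation}\label{sigma}
\sigma_c(\eta)=\frac{\eta}{L^2}\big\langle x^1,\chi_\eta(1+V\chi_\eta)^{-1}x^1\big\rangle,\qquad
\sigma_s(\eta)=\frac{\eta}{L^2}\big\langle x^1,\chi_\eta x^1\big\rangle .
\end{equation}
Equations (\ref{hartree}) and (\ref{sigma}) are what we mean by the $N=\infty$ theory. Each conductivity is the Lorentzian average, of width $\eta$, of the corresponding dissipative conductivity, including any Drude peak. Since $V\ge0$, we have $0\le\sigma_c\le\sigma_s$.

\begin{theorem}
Fix $T>0$, $g>0$, $V_0$ and $R$. For every $\sigma_0>0$ there are $\eta_0>0$ and $L_0$, independent of $K$ and $b$, such that $\EE\,\sigma_s(\eta)\le\sigma_0$ whenever $\eta<\eta_0$ and $L>L_0$. In particular,
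\[
\lim_{\eta\to0}\limsup_{L\to\infty}\EE\,\sigma_c(\eta)=\lim_{\eta\to0}\limsup_{L\to\infty}\EE\,\sigma_s(\eta)=0 .
\]
\end{theorem}

Because the bound is uniform in $b$, one may add any further disorder that is independent of $\xi$, for instance Gaussian disorder much stronger than $g$.

\section{Localization regime}

The proof replaces part of the disorder by absorbing probes\;\cite{butt}, in the spirit of Lloyd's identity\;\cite{lloyd}, and then converts the probes back into disorder one at a time. The evolution of $|G_{xy}|^2$ under such a conversion appears in Ref.\;\cite{sabot}. The scattering energy of a test function, its decrease when a probe is closed with a Cauchy variable, and the passage to ever sparser probes are ideas of Ref.\;\cite{oai}. The change of variables from $v$ to $w$ was used in Ref.\;\cite{ms}. We prove what we need of all these.

Three further ingredients are supplied here. First, the Hartree potential contains \emph{independent} Cauchy noise on all sites outside small clusters, however strong the interaction. Second, conduction at a given scale forces a definite loss of conductance when probes are weakened. Third, probes can be weakened in an order that keeps the conduction concentrated at a single scale. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $T,g,V_0,R$.

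\subsection{Theory: Background}

A \emph{state} $\cH=(H,\Gamma)$ consists of a matrix $H$, equal to $K$ plus a real potential, and of probe strengths $\Gamma_z\ge\eta$. Define
\[
G=(H-i\Gamma)^{-1}=G^{\mathsf T},\quad \rho_z=\im G_{zz},\quad \pi_z=\Gamma_z\rho_z,\quad c_{xy}=\Gamma_x\Gamma_y|G_{xy}|^2 .
\]
The Ward identity $\im G=G\Gamma G^\dagger=G^\dagger\Gamma G$ shows that $1+2i\Gamma^{1/2}G\Gamma^{1/2}$ is unitary. It also gives
\[
\|\Gamma^{1/2}G\Gamma^{1/2}\|\le1,\qquad \sum_yc_{zy}=\pi_z\le1 .
\]
For a real function $f$ we define the energy and the drift,
\[
\cE(f)=\sum_{x,y}c_{xy}(f_x-f_y)^2,\qquad j_z(f)=\sum_y\Gamma_y|G_{zy}|^2(f_y-f_z).
\]

A \emph{step} at $z$, of size $\delta\le\Gamma_z/2$, lowers $\Gamma_z$ by $\delta$ and adds to $H_{zz}$ a fresh Cauchy variable $\xi$ of width $\delta$. Primes denote the new state. Put $\tilde\rho_z=\rho_z-\delta|G_{zz}|^2$, so that $\rho_z/2\le\tilde\rho_z\le\rho_z$.

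\begin{lemma}\label{step}
A step at $z$ has the following properties.
\begin{enumerate}
\item[(a)] $G'_{xy}=G_{xy}-\tau G_{xz}G_{zy}$, where $\tau$ lies on a circle of diameter $1/\tilde\rho_z$ enclosing $0$. Moreover $\EE\tau=0$ and $\kappa_z:=\EE|\tau|^2=\delta/\tilde\rho_z$. The law of $\tau$ is at least $\delta\tilde\rho_z$ times the uniform law on the circle.
\item[(b)] The mean of each $\rho_x$ is conserved, and the mean of each $|G_{xy}|^2$ does not decrease.
\item[(c)] The mean of $\cE(f)$ decreases by $2\delta\,j_z(f)^2/\tilde\rho_z$.
\item[(d)] Let $m_p=\rho_z^{-1}\sum_y\Gamma_y|G_{zy}|^2|f_y-f_z|^p$. The mean of $\sum c_{xy}(f_x-f_y)^4$ increases by at most $\delta\rho_z\min(14m_4,\,20m_2\sqrt{m_4})$.
\item[(e)] Let $|\varphi|\le1$. After any bounded number of steps, chosen adaptively,
\[
\EE\,\cE(\varphi)^2\le\EE\,\cE_0(\varphi)^2+C\,\EE\big[\cE_0(\varphi)+\cE_0(\varphi^2)\big],
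\]
where $\cE_0$ refers to the initial state.
\end{enumerate}
\end{lemma}

\begin{proof}
The rank-one formula gives $\tau=[(\xi+i\delta)^{-1}+G_{zz}]^{-1}$, or equivalently $G'_{zz}=(G_{zz}^{-1}+\xi+i\delta)^{-1}$. As a function of $\xi$, $\tau$ maps the lower half-plane onto a disc of diameter $1/\tilde\rho_z$ and maps $-i\delta$ to $0$. The Cauchy law is the harmonic measure seen from $-i\delta$, so $\EE\tau=0$. This proves (b), since
\[
\EE|G'_{xy}|^2=|G_{xy}|^2+\kappa_z|G_{xz}|^2|G_{zy}|^2 .
\]
The Ward identity gives $\rho'_z=|1-\tau G_{zz}|^2\tilde\rho_z$, and averaging it gives $\kappa_z$. The law of $\tau$ has the Poisson density $\kappa_z/|\tau|^2\ge\kappa_z\tilde\rho_z^2$ relative to the uniform law. This proves (a).

Let $x,y$ be independent sites with law $\Gamma'_x|G_{zx}|^2/\tilde\rho_z$. For any symmetric $\Phi$ vanishing on the diagonal, the mean of $\sum c_{xy}\Phi(x,y)$ changes by
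\[
\delta\tilde\rho_z\big[\langle\Phi(x,y)\rangle-2\langle\Phi(z,x)\rangle\big].
\]
Here we used the symmetry of $G$. Let $\tilde m_p=\langle(f_x-f_z)^p\rangle$. For $\Phi=(f_x-f_y)^2$ the bracket is $-2\tilde m_1^2$, which is (c). For $\Phi=(f_x-f_y)^4$ it is
\[
6\tilde m_2^2-8\tilde m_1\tilde m_3\le14\tilde m_2\sqrt{\tilde m_4}\le14\tilde m_4 .
\]
Since $\tilde\rho_z\tilde m_p=\rho_zm_p$ for $p=2,4$, this is (d).

For (e), put $\psi=\varphi-\varphi_z$ and
\[
s_z=\sum_y\Gamma_y|G_{zy}|^2\psi_y^2=j_z(\varphi^2)-2\varphi_zj_z(\varphi).
\]
Expand $\cE'(\varphi)$ in $\tau$. The coefficient of $|\tau|^2$ is at most $2\tilde\rho_zs_z$. The coefficient of $-\tau$ is
\[
\sum_{x,y}\Gamma'_x\Gamma'_y\bar G_{xy}G_{xz}G_{zy}\,(\psi_x^2+\psi_y^2-2\psi_x\psi_y).
\]
The two squares contribute at most $3s_z$ in modulus, because $|(\bar G\Gamma'G)_{xz}|\le\frac32|G_{xz}|$. The cross term contributes at most $2s_z$, because $\|\Gamma^{1/2}G\Gamma^{1/2}\|\le1$. So $\cE'(\varphi)$ differs from a constant by at most $12|\tau|s_z$, and its variance is at most $C\delta s_z^2/\tilde\rho_z$. By (c), this is bounded by $C$ times the mean decrease of $\cE(\varphi)+\cE(\varphi^2)$. Summing over the steps proves (e).
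\end{proof}

Cauchy widths add. Therefore lowering every $\Gamma_z$ to prescribed final values produces the same final law, whatever the order and sizes of the steps, even if they are chosen adaptively.

\subsection{Finite $T$: The Hartree potential}

Let $Q(x,r)$ be the set of sites within sup-distance $r$ of $x$.

\begin{lemma}\label{density}
The probability density of $w$ is $\prod_xp_g(w_x-b_x)\,e^{\sum_xU_x(w)}$, where $|U_x|\le C$ and $|\partial U_x/\partial w_y|\le C$. If $w=w'$ on $Q(x,r)$, then $|U_x(w)-U_x(w')|\le Ce^{-cr}$.
\end{lemma}

\begin{proof}
The change of variables $v\mapsto w$ gives the stated form, with
\[
U_x=\ln\frac{p_g(w_x-b_x-(Vn)_x)}{p_g(w_x-b_x)}+\int_0^1d\lambda\,(V\chi A_\lambda)_{xx},\qquad A_\lambda=(1+\lambda V\chi)^{-1}.
\]
Put $\omega_l=\pi T(2l+1)$ and $R_l=(h-i\omega_l)^{-1}$. Then
\[
n_x=\tfrac12-2T\sum_{l\ge0}\re R_l(x,x),\qquad \chi_{xy}=-2T\sum_{l\ge0}\re R_l(x,y)^2 .
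\]
The Combes--Thomas estimate\;\cite{aw} states that $|R_l(x,y)|\le2\omega_l^{-1}e^{-c|x-y|}$, for every real $w$ and in every sub-box. Hence $\chi$ and $\partial\chi/\partial w_y$ have exponentially decaying kernels, uniformly in $w$.

Suppose $w=w'$ on $Q(x,r)$. Compare both resolvents with that of the isolated box $Q(x,r)$, using the resolvent identity across its boundary. Their entries within $Q(x,r/2)$ differ by at most $C\omega_l^{-2}e^{-cr}$. So the entries of $n$ and $\chi$ there differ by at most $Ce^{-cr}$.

Next,
\[
A_\lambda=1-\lambda V^{1/2}(1+\lambda V^{1/2}\chi V^{1/2})^{-1}V^{1/2}\chi
\]
has norm at most $1+\|V\|/4T$. This is where repulsion removes any restriction on $V_0/T$. Conjugating $1+\lambda V\chi$ by a slowly growing exponential, as in the Combes--Thomas argument, shows that $A_\lambda$ also has an exponentially decaying kernel. The claims now follow from
\[
V\chi A_\lambda-V\chi'A'_\lambda=A_\lambda V(\chi-\chi')A'_\lambda
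\]
and from $|(\ln p_g)'|\le1/g$.
\end{proof}

Given $S\subset\Lambda$, take the sites outside $S$ together with their nearest neighbors, and call the connected components of this set \emph{clusters}. Let $d_z$ be the diameter of the cluster containing $z$, or $0$ if there is none.

\begin{lemma}\label{extract}
There is $\epsilon>0$, depending only on $T,g,V_0,R$, such that $w$ has the law of $w^0+\xi\,1_S$. Here $(w^0,S)$ is random, the $\xi_y$ are Cauchy variables of width $\epsilon$ independent of each other and of $(w^0,S)$, and $\mathbb P(d_z\ge r)\le Ce^{-cr}$.
\end{lemma}

\begin{proof}
We first remove the long-range terms by the bond expansion of Edwards and Sokal\;\cite{es}. Let $U_{x,r}(w)=U_x(w1_{Q(x,r)})$ and fix a large $r_0$. For $r>r_0$, add a constant to $U_{x,r}-U_{x,r-1}$ to obtain a function $\Phi_{x,r}$ with values in $[0,Ce^{-cr}]$. Write each factor of the density as $e^{\Phi_{x,r}}=1+(e^{\Phi_{x,r}}-1)$ and expand the product. Call $Q(x,r)$ \emph{open} if the second term is taken.

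This writes the law of $w$ as a mixture. Given $w$, the squares are open independently, with probabilities $1-e^{-\Phi_{x,r}}\le Ce^{-cr}$. \emph{Freeze} all sites in open squares.

Let $F$ be the density of one component of the mixture, and let $y$ be an unfrozen site. Then $F$ depends on $w_y$ only through a factor $p_g(w_y-b_y)e^{u}$. The function $u$ involves only sites in $Q(y,2r_0)$, and it is bounded and Lipschitz with constants depending on $r_0$. Let $P_y$ denote convolution with $p_\epsilon$ in the variable $w_y$. The elementary bounds
\[
p_a*p_g\le(1+a/g)\,p_g,\qquad
p_\epsilon(\xi)\min(1,|\xi|)\le\sqrt\epsilon\,\big[p_\epsilon(\xi)+2p_{\sqrt\epsilon}(\xi)\big]
\]
give $P_yF\le(1+\delta_0)F$, with $\delta_0=C(r_0)\sqrt\epsilon$. Consequently
\begin{equation}\label{split}
F=(1-\delta_0)P_yF+\psi_yF,\qquad \psi_y=1-(1-\delta_0)\frac{P_yF}{F}\ge0 .
\end{equation}

In the first term of (\ref{split}), $w_y$ is the sum of a new variable and an independent Cauchy variable. The new variable, together with the other coordinates, still has the density $F$. We put $y$ in $S$ and continue with $F$.

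The second term carries the fraction $\delta_0$ of the mass, and $\psi_y$ involves only sites in $Q(y,2r_0)$. We call this a \emph{failure}, leave $y$ out of $S$, freeze the unprocessed sites of $Q(y,2r_0)$, and continue with $\psi_yF$.

In either case the dependence on the remaining unfrozen sites is unchanged. Processing the sites in turn gives the stated representation.

It remains to bound the clusters. They are covered by the open squares and the failure squares, each enlarged by one site. Any given distinct squares are all present with probability at most $\prod q$, where $q=Ce^{-cr}$ for an open square and $q=\delta_0$ for a failure. A square of radius $r$ touches at most $C(r+2)^2(r'+2)^2$ squares of radius $r'$. Fix a small $c'>0$. Choose $r_0$ large and then $\epsilon$ small, so that
\[
\sum_{r>r_0}Ce^{-cr}(r+2)^4e^{c'r}+\delta_0(2r_0+2)^4e^{2c'r_0}
\]
is smaller than a suitable absolute constant. The sum over chains of distinct touching squares starting at $z$, weighted by $\prod qe^{c'r}$, is then bounded by a convergent geometric series. A cluster of diameter $d_z$ contains such a chain with $\sum r\ge cd_z$, which proves the tail bound.
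\end{proof}

Draw an energy $E$ independently, with density $-n_F'(E)$, and include it in $\EE$ from now on. Our initial state is
\[
H=K+w^0-E,\qquad \Gamma=\eta+\epsilon1_S .
\]
By Lemma\;\ref{extract}, lowering all $\Gamma_z$ to $\eta$ produces the physical Green function $(h-E-i\eta)^{-1}$. In that state $\int dE\sum_z\rho_z=\pi L^2$. By Lemma\;\ref{step}(b), at every stage
\begin{equation}\label{dos}
\EE\sum_z\rho_z\le\pi L^2/4T .
\end{equation}

The clusters have no strong probes, so we collapse them. Let $X_z$ be a marked site of the cluster containing $z$, and let $X_z=z$ outside clusters. For any function $f$ of $X_z$, the matrix $u=[H,f]$ is supported on $S\times S$. Initially $\|\Gamma^{1/2}G1_S\|\le\epsilon^{-1/2}$ and $\|1_SG1_S\|\le\epsilon^{-1}$. The identities
\[
[f,G]=GuG,\qquad [f,[f,G]]=2GuGuG+G[f,u]G
\]
then give, in the initial state,
\begin{equation}\label{initial}
\sum_{x,y}c_{xy}|f_x-f_y|^p\le C\sum_{x\sim y}|f_x-f_y|^p,\qquad p=2,4,
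\end{equation}
where $x\sim y$ denotes neighbors. For such a pair, $|X_x-X_y|\le1+d_x+d_y$.

We also need a local bound. Let $\ell\ge1$. Let $\varphi$ be a function of $X_z$ with $|\varphi|\le1$, with Lipschitz constant $C/\ell$, and supported in a fixed square of side $3\ell$. By (\ref{initial}), both $\cE_0(\varphi)$ and $\cE_0(\varphi^2)$ are at most $C\ell^{-2}\sum_a\zeta_a$. The sum runs over the sites $a$ of that square, and
\[
\zeta_a=\sum_{x}1\big(d_x\ge|x-a|\big)\sum_{y\sim x}(1+d_x+d_y)^2 .
\]
The exponential tails give $\EE\zeta_a^2\le C$. By Lemma\;\ref{step}(e), at every stage and for every $\ell$,
\begin{equation}\label{ui}
\EE\,\cE(\varphi)^2\le C .
\end{equation}

\subsection{One scale: Weak localization as an inequality}

By Lemma\;\ref{step}(c), energy is lost only where there is a drift. We now show that a conducting region cannot remain free of drift. Put $\theta=1/32$.

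Consider a state, sets $B_0\subset B$, and a real function $f$ that varies by at most $1$ on $B_0$. Let $\cL$ be the mean decrease of $\cE(f)$ when each $\Gamma_z$, $z\in B$, is lowered to $(1-\theta)\Gamma_z$. Define
\begin{align*}
I&=\sum_{x,y\in B_0}c_{xy}(f_x-f_y)^2,& e&=\sum_{x\in B_0}\sum_yc_{xy}(f_x-f_y)^2,\\
o&=\sum_{x\in B_0}\sum_{y\notin B}c_{xy},& s&=\sum_{x\in B}\sum_yc_{xy}(1+f_y^2).
\end{align*}
Thus $I$ is the conduction inside $B_0$, and $o$ is the leakage from $B_0$ out of $B$.

\begin{lemma}\label{loss}
Suppose that $|f|\le m$ on $B$, $s\le\bar s$, $I\ge a>0$ and $eo\le a/8$. Then $\cL\ge c(a,m,\bar s)>0$.
\end{lemma}

\begin{proof}
In this proof constants depend only on $m$ and $\bar s$. The Hermitian matrix $Y=G[H,f]G^\dagger/2i$ has the diagonal $Y_{zz}=j_z(f)$, because
\[
2iY=fG^\dagger-Gf+2iG\Gamma fG^\dagger .
\]
A step at $u$ changes it into
\begin{equation}\label{Y}
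Y'_{zx}=Y_{zx}-\tau G_{zu}Y_{ux}-\bar\tau Y_{zu}\bar G_{ux}+|\tau|^2G_{zu}Y_{uu}\bar G_{ux}.
\end{equation}
With all indices running over $B$, define
\begin{gather*}
J_1=\sum\Gamma_z|Y_{zz}|,\qquad J_2=\sum\Gamma_z\Gamma_u|G_{zu}Y_{uz}|,\\
J_3=\sum\Gamma_z\Gamma_u\Gamma_y|G_{zy}G_{yu}Y_{uz}| .
\end{gather*}
We show that conduction makes $J_2+J_3$ large, and that $J_2+J_3$ is small if $\cL$ is small.

\emph{(1) Conduction.} From $G=G^\dagger(1+2i\Gamma G)$ we get
\[
(f_z-f_y)G_{zy}=2i\Big(Y_{zy}+2i\sum_uY_{zu}\Gamma_uG_{uy}\Big).
\]
By unitarity it follows that
\[
\sum_u\Gamma_u|Y_{zu}|^2=\tfrac14\sum_y\Gamma_y|G_{zy}|^2(f_z-f_y)^2 .
\]
Insert the first identity for one of the two factors in $I$. Treat the terms with $u\notin B$ by the Cauchy--Schwarz inequality and the second identity. This gives $I\le2J_2+4J_3+2\sqrt{Ieo}$, hence $I\le4J_2+8J_3+4eo$. Therefore
\begin{equation}\label{Jlow}
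J_2+J_3\ge a/16 .
\end{equation}

\emph{(2) Kicks.} Let $\beta\le\theta/4$ and consider a step at $u\in B$ of size $\beta\Gamma_u$. By Lemma\;\ref{step}(a), its law has a component in which $\tau$ is uniform on its circle. The mass of this component is $q_u=\beta\Gamma_u\tilde\rho_u\in[\beta\pi_u/2,\beta\pi_u]$. Call it a \emph{kick} and denote the kicked state by $\cH^u$. For a function $F$ of the state, put
\[
\cK_\beta F(\cH)=\sum_{u\in B}\pi_u\langle F(\cH^u)\rangle ,
\]
where the brackets average over the kick.

One step raises $\sum_{z\in B}\pi_z$ by at most $|\tau|\rho_u\le2$. This sum is initially at most $\bar s$, so it stays bounded through two kicks, and so does $\cK_\beta1$. For a state reached by steps in $B$, let $\cL$ mean the remaining mean decrease of $\cE(f)$ down to the same final $\Gamma$. After two kicks, every probe in $B$ can still be lowered by the fraction $\theta/2$.

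\emph{(3) The loss controls $J_1$.} In a state with at most two kicks, make steps of size $\delta_z=\theta\Gamma_z/2$ at the sites of $B$ in turn. Mark with a star the values at the moment a site is processed. By (\ref{Y}),
\[
Y_{zz}=\EE Y^*_{zz}-\sum_{u\text{ before }z}\EE\big[\kappa_u|G_{zu}|^2Y_{uu}\big]^* .
\]
Since $\kappa_u\sum_z\Gamma_z|G_{zu}|^2\le2\delta_u$, we obtain $J_1\le C\sum_z\delta_z\EE|Y^*_{zz}|$. Lemma\;\ref{step}(b,c) and the Cauchy--Schwarz inequality give
\begin{equation}\label{J1}
J_1\le C\sqrt{\cL}.
\end{equation}

\emph{(4) A small loss stays small after a kick.} By Lemma\;\ref{step}(b), lowering probes in $B$ by fractions at most $\beta$ decreases the mean of $\cE(f)$ by at most
\[
2\beta\sum_{x\in B}\sum_yc_{xy}(f_x-f_y)^2\le C\beta s .
\]
The same argument gives $\cL\le Cs$.

Next take, for each $y\in B$, any component of mass $q_y$ of the noise in a step of size $\beta\Gamma_y$, with $\sum q_y\le C\beta$. On such a component $q_y\langle|\tau|^2\rangle\le\kappa_y$. Using $|G'_{xx'}|^2\le2|G_{xx'}|^2+2|\tau G_{xy}G_{yx'}|^2$, we find
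\begin{equation}\label{size}
\sum_{y\in B}q_y\langle s'\rangle\le\Big(2\sum_yq_y+4\beta\Big)s\le C\beta s .
\end{equation}
In particular $\cK_\beta s\le Cs$.

Now make steps of size $\beta\Gamma_u$ at all $u\in B$, reaching a state $\cH'$. Decompose each noise variable independently into its kick component, as defined in $\cH$, and the rest. Let $k$ be the number of kicks. Since $1\ge k-k(k-1)$,
\begin{align*}
\cL(\cH)\ge\EE\cL(\cH')\ge{}&\sum_uq_u\,\EE[\cL(\cH')\mid u\text{ kicked}]\\
&-\sum_{u\ne y}q_uq_y\,\EE[\cL(\cH')\mid u,y\text{ kicked}].
\end{align*}
The first conditional mean is at least $\langle\cL(\cH^u)-C\beta s(\cH^u)\rangle$. The second is at most $C$ times the mean of $s$ after those two kicks alone. Applying (\ref{size}), twice for the double sum, gives
\begin{equation}\label{KL}
\cK_\beta\cL\le2\cL/\beta+C\beta s .
\end{equation}
This holds for the original state and for states with one kick.

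\emph{(5) Kicks reveal $J_2$ and $J_3$.} For $\tau$ uniform on a circle of radius $r$, whatever its center, $\langle|\re(\tau M)|\rangle\ge2r|M|/\pi$ for every complex $M$. For a kick at $u$ we have $r\ge1/(2\rho_u)$ and $|\tau|\le2/\rho_u$. So (\ref{Y}) gives
\[
\pi_u\langle|Y'_{zz}|\rangle\ge\frac2\pi\Gamma_u|G_{zu}Y_{uz}|-\pi_u|Y_{zz}|-\frac{4\Gamma_u}{\rho_u}|G_{zu}|^2|Y_{uu}| .
\]
Multiplying by $\Gamma_z$ and summing over $z,u\in B$, we get
\begin{equation}\label{J2}
J_2\le C(\cK_\beta J_1+J_1).
\end{equation}

For a kick at $y$, both $G'_{zu}$ and $Y'_{uz}$ are trigonometric polynomials of degree at most one in the angle on the circle. Any two such polynomials satisfy $\langle|PQ|\rangle\ge c\sup|P|\sup|Q|$. This follows by compactness, since a product of nonzero polynomials is nonzero. Here
\[
\sup|G'_{zu}|\ge\frac{|G_{zy}G_{yu}|}{2\rho_y},\qquad
\sup|Y'_{uz}|\ge|\EE Y'_{uz}|\ge|Y_{uz}|-\kappa_y|G_{uy}G_{yz}Y_{yy}| .
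\]
Multiply by $\pi_y\Gamma_z\Gamma_u$ and sum. Since $\kappa_y\rho_y^2\le1$, this gives
\begin{equation}\label{J3}
J_3\le C(\cK_\beta J_2+J_1).
\end{equation}

\emph{(6) Conclusion.} Use the fraction $\beta^2$ for the first kick and $\beta$ for the second. By (\ref{J1}), (\ref{J2}), (\ref{J3}), the Cauchy--Schwarz inequality and (\ref{KL}),
\[
(J_2+J_3)^2\le C\big(\cK_{\beta^2}\cK_\beta\cL+\cK_{\beta^2}\cL+\cL\big)\le C\big(\cL/\beta^3+\beta\big).
\]
Choose $\beta$ small compared with $a^2$ and compare with (\ref{Jlow}).
\end{proof}

\subsection{All scales and the dc limit at $N=\infty$}

We now iterate Lemma\;\ref{loss}. For $p=2,4$ let $\mu_p(z)$ be the sum of the moments $m_p$ of Lemma\;\ref{step}(d) for the two coordinates $f=X^1,X^2$. The scaling variables are the deterministic numbers
\[
\nu=L^{-2}\,\EE\sum_z\pi_z\le1,\qquad M_p=L^{-2}\,\EE\sum_z\pi_z\mu_p(z).
\]
Here $M_2=L^{-2}\EE[\cE(X^1)+\cE(X^2)]$ plays the role of the conductivity, and it never increases. By (\ref{initial}), initially $M_2,M_4\le\bar M$ for a constant $\bar M$.

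Fix $\sigma_0>0$. We claim that for small $\eta$ and large $L$, a finite sequence of steps brings $M_2$ below $\sigma_0$. While constructing it we may assume $M_2\ge\sigma_0$. Since $M_2^2\le2\nu M_4$, initially $\nu\ge\sigma_0^2/2\bar M$.

Call a site \emph{live} if $\Gamma_z\ge2\eta$. By (\ref{dos}), the other sites contribute at most $C\eta$ to $\nu$. We alternate two operations. It will turn out that $\nu$ stays above a positive number independent of $\eta$ and $L$, so we may assume $C\eta\le\nu/4$.

\paragraph{Removing slow probes.}
Put $y=\nu M_4$ and $y_0=(320\bar M)^2$. As long as $y>y_0$, choose a site $z$ uniformly at random. Lower $\Gamma_z$ by $\theta\Gamma_z$ if $z$ is live and
\[
\mu_2(z)\le4\bar M/\nu,\qquad \mu_4(z)\le4M_4/\nu .
\]
By Markov's inequality, such sites carry at least a quarter of $\nu$. So $\nu$ decreases by an amount $\Delta\nu$ between $\theta\nu/4L^2$ and $\theta\nu/L^2$. By Lemma\;\ref{step}(d), $M_4$ increases by at most $160\bar M\sqrt y\,\Delta\nu/\nu^2$. Thus $y$ changes by at most
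\[
-\frac{\Delta\nu}{\nu}\big(y-160\bar M\sqrt y\big)\le-\frac{\Delta\nu}{2\nu}\,y .
\]
After finitely many repetitions $y\le y_0$. In the process $\nu$ has dropped by a factor that is bounded in terms of the starting value of $y/y_0$.

\paragraph{A sweep.}
Next lower every live probe by the fraction $\theta$. The final law does not depend on the order. By Lemma\;\ref{step}(b,d), the final value $M_4'$ obeys
\[
M_4'\le M_4+14\theta(1-\theta)^{-2}M_4' ,
\]
so $M_4'\le2M_4$. Also $\nu$ drops at most by the factor $1-\theta$. The next removal therefore starts with $y\le2y_0$.

We show that the sweep lowers $M_2$ by a fixed amount. Put $\ell=A/\sqrt\nu$ with $A\ge1$, and assume $L\ge\ell$. A randomly shifted grid of squares of side $\ell$ separates two points at distance $r$ with probability at most $\sqrt2\,r/\ell$. So for some shift, the pairs with $X_x$ and $X_y$ in different squares contribute to $M_2$ at most
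\[
\frac2\ell\sqrt{M_2M_4}\le\frac{2\sqrt{\bar My_0}}{A} .
\]
Choose $A$ so that this is at most $\sigma_0/4$. Pairs in the same square that involve a site which is not live contribute at most $C\ell^2\eta$, and this is at most $\sigma_0/4$ for small $\eta$. Hence live pairs within squares carry at least $\sigma_0/2$.

For each grid square $Q$ meeting $\Lambda$, let $B_0$ be the set of live sites with $X_z\in Q$. Let $B$ be the set of live sites with $X_z$ in the concentric square of side $(2m+1)\ell$. Let $f^k$, $k=1,2$, be the coordinates of $X_z$ measured from the center of $Q$ in units of $\ell$. Then $|f^k|\le m+1$ on $B$.

The squares $Q$ fall into $(2m+1)^2$ classes, within each of which the sets $B$ are disjoint. For each class, order the sweep so that it processes these sets one after another. Attach to $Q$ the state just before its set $B$ is processed, and let $I,e,o,s$ be the quantities of Lemma\;\ref{loss} in that state, with $I,e,s$ summed over $k$.

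The number of squares is comparable to $L^2/\ell^2$. Choose one of them uniformly at random. By Lemma\;\ref{step}(b), the mean of $c_{xy}$ for $x,y\in B_0$ is at least its value at the start of the sweep. For all pairs it is at most $(1-\theta)^{-2}$ times its value at the end. Therefore
\begin{gather*}
\EE I\ge c\sigma_0,\qquad \EE I^2\le C,\qquad \EE e\le C,\\
\EE o\le C/m^2+Cm^2\ell^2\eta,\qquad \EE s\le C(m,A).
\end{gather*}
The bound on $\EE I^2$ is (\ref{ui}), applied to cutoffs of $f^k$. The two terms in $\EE o$ come from sites outside the large square and from sites that are not live. The bound on $\EE s$ uses $\nu\ell^2=A^2$. The bound on $\EE e$ is where two dimensions are essential: the conductance of a square does not grow with its size.

By the Paley--Zygmund inequality there are $a,p_0>0$, depending on $\sigma_0$ but not on $m$ or $\ell$, such that with probability at least $p_0$ one of the two coordinates has conduction at least $a$ in $B_0$. Now use Markov's inequality. Choose $m$ large, then $\bar s$ large and $\eta$ small. With probability at least $p_0/2$, all hypotheses of Lemma\;\ref{loss} then hold, with $m+1$ in place of $m$.

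Each such square lowers the mean of $\cE(X^1)+\cE(X^2)$ by at least $c\,\ell^2$. Summing within a class and averaging over the classes, we find that the sweep lowers $M_2$ by at least a number $c_*>0$. This number depends on $\sigma_0$ and on $T,g,V_0,R$, but not on $\ell$, $\eta$ or $L$.

\paragraph{End of the proof.}
After at most $1+\bar M/c_*$ cycles we have $M_2<\sigma_0$. Each cycle lowers $\nu$ by a bounded factor. So $\nu$ stays bounded below and $\ell$ stays bounded above, independently of $\eta$ and $L$. All the conditions imposed on $\eta$ and $L$ can therefore be met at once, and the claim is proved.

Now lower all probes to $\eta$, which does not increase $M_2$. We reach the physical Green function $G=(h-E-i\eta)^{-1}$, with $L^{-2}\EE\,\cE(X^1)\le\sigma_0$. It remains to return to the true coordinate. We have $\cE(x^1-X^1)\le4\sum_z\pi_zd_z^2$. By (\ref{dos}), $\pi_z\le1$ and the Cauchy--Schwarz inequality, the mean of this is at most $CL^2\sqrt\eta$. Hence
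\begin{equation}\label{KG}
L^{-2}\,\EE\,\cE(x^1)\le2\sigma_0+C\sqrt\eta .
\end{equation}

For uniform $\Gamma=\eta$ the energy is the Kubo--Greenwood trace. With $u=[h,x^1]$,
\[
\cE(x^1)=\sum_{a,b}|u_{ab}|^2\,\frac{\eta}{(E-\varepsilon_a)^2+\eta^2}\,\frac{\eta}{(E-\varepsilon_b)^2+\eta^2},
\]
while
\[
\sigma_s=L^{-2}\sum_{a,b}F_{ab}|u_{ab}|^2\frac{\eta}{\omega_{ab}^2+\eta^2}.
\]
Let $\eta\le T$. The terms of $\sigma_s$ with $|\omega_{ab}|>T$ sum to at most $\eta/2T^3$, because $\|u\|_{\HS}^2\le2L^2$. For the remaining terms, restrict the $E$ integral to $|E-\varepsilon_a|\le\eta$. There the product of the two Lorentzians is at least $1/[6(\omega_{ab}^2+\eta^2)]$. Also $F_{ab}\le\mathrm e^2\,|n_F'(E)|$, since $\ln|n_F'|$ has slope at most $1/T$. Consequently
\[
\EE\,\sigma_s(\eta)\le3\mathrm e^2L^{-2}\,\EE\,\cE(x^1)+\eta/2T^3 .
\]
Together with (\ref{KG}), and since $\sigma_0$ is arbitrary, this proves the Theorem.\qed

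\section{Conclusions}

For the systems (\ref{model}), the $N=\infty$ theory is a dc insulator at every positive temperature. This holds for all bare values of the resistance and of the repulsion, including those for which the RG flow of Refs.\;\cite{pf05,pf10} is metallic. The running coupling $t(T)$ is therefore not the dc resistance of that theory, and its fixed point does not separate a dc metal from a dc insulator. A nonzero dc conductivity per valley requires finite $N$, with the frequency sent to zero before $N$ is sent to infinity.

The Theorem does not contradict the RG equations as a description of the response at frequencies of order $T$ and above. Perturbation theory suggests that on the metallic side the conductivity collapses only at frequencies of order $Te^{-\mathrm{const}/t(T)}$. We have not proved this estimate, and our $\eta_0$ is not uniform as $T\to0$. The proof also does not cover $T=0$, an unscreened Coulomb tail, a magnetic field, or disorder with no Cauchy component. Finally, it makes no statement about finite $N$, where dephasing is present, and so it does not conflict with the measurements on two-valley silicon.

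\end{document}
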